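\documentclass{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qa}{\mathbb{Q}^{\mathrm{alg}}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Lz}{\mathcal{L}_0}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Km}{\mathcal{K}^{\mu}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\td}{\operatorname{tr.d}}
\newcommand{\ldim}{\operatorname{l.dim}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\acl}{\operatorname{acl}}
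\newcommand{\MR}{\operatorname{MR}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Bad fields with prescribed green group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the green group of a bad field of characteristic zero can be prescribed together with its first-order structure. A connected group of finite Morley rank with the definable multiplicity property occurs as a definable section of the multiplicative group of a field of finite Morley rank if and only if it is divisible abelian with locally cyclic torsion. Under one more definability condition it occurs as a subgroup, in a field of any larger rank.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about which groups can live inside the multiplicative group of a field of finite Morley rank. Let $G$ be an infinite connected group of finite Morley rank $g$, possibly with extra structure in a countable language, and assume that $G$ has the definable multiplicity property (DMP). We prove the following, up to replacing $G$ by an elementary extension.

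\begin{itemize}
\item The group $G$, with all its structure, is a definable section of the multiplicative group of some field of finite Morley rank if and only if it is divisible abelian and its finite subgroups are cyclic (Theorem~\ref{T:section}).
\item If such a $G$ is \emph{admissible} (Definition~\ref{D:adm}), then for every $d>g$ it is a definable subgroup of $K^*$ for a field $K$ of characteristic $0$ and Morley rank $d$. Ranks and degrees in $G$ are preserved. The algebraic numbers in $G$ may form any divisible group of finite rank with the correct torsion (Theorem~\ref{T:main}).
\end{itemize}

For instance, the multiplicative group of a field of characteristic $p$ can be a definable subgroup of the multiplicative group of a field of characteristic $0$ and rank $2$. Also, the additive group of a field can be a definable section of the multiplicative group of a field of rank $3$. We know of no earlier example of either kind.

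A field of finite Morley rank is called \emph{bad} when its multiplicative group has an infinite proper definable subgroup, the \emph{green} group. Wagner \cite{Wag03} showed that a bad field of characteristic $p$ would leave room for only finitely many primes of the form $(p^n-1)/(p-1)$. In characteristic $0$, Poizat \cite{Poi01} built an analogue of infinite rank. Baudisch, Hils, Martin-Pizarro and Wagner \cite{BHMW} collapsed it to a bad field of rank $2$ with torsion-free green group, and Hils \cite{Hil12} supplied a missing step concerning Kummer genericity. Caycedo and Hils \cite{CH} then obtained every divisible green torsion, again with ranks $2$ and $1$. Their theorem is the case of Theorem~\ref{T:main} in which $G$ is a pure group, $d=2$, and the green algebraic numbers are roots of unity. In infinite rank, prescribed green subgroups of finite rank were treated by Caycedo \cite{Cay}.

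Our construction is a fusion of $G$ with a field over a common divisible group. Fusion is due to Hrushovski \cite{Hru92}; it was extended to structures of finite rank in \cite{Zie}, and to a common vector space over a finite field in \cite{BMZ}. From these papers and \cite{BHMW,CH} we take the form of the predimension, the use of codes, and the roles of the Weak CIT, Laurent's theorem and Kummer genericity. Varying the ranks by changing the coefficients of a predimension is also a familiar idea.

Three things are different here. Because $d>g$, no analogue of the Weak CIT is needed for $G$. The uniform bound of Evertse, Schlickewei and Schmidt \cite{ESS} lets us collapse by simply bounding numbers of solutions, with no difference sequences and no uniqueness of codes. Finally, every $G$ as above has an admissible extension by a $\Q$-vector space, which gives the result on sections. We do not remove the DMP, and we do not know whether the additive group of a field can be a green \emph{subgroup} (Remark~\ref{R:open}).

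The paper is organised as follows. Section~\ref{S:class} introduces the amalgamation class and shows that it is closed under ultraproducts. Section~\ref{S:codes} constructs the codes and proves the counting lemma. Section~\ref{S:main} contains the collapse and the main results, and ends with the proof that richness passes to ultrapowers.

\section{The free amalgamation class}\label{S:class}

Unless stated otherwise, $G$ is an infinite divisible abelian group of finite Morley rank $g$ in a countable language $\Lz$. It is written multiplicatively, and its torsion is \emph{locally cyclic}: all its finite subgroups are cyclic. We write $T_0$ for its theory and $\rk$ for Morley rank in $T_0$. As in every group of finite Morley rank, $\rk$ is additive and definable in families \cite{Poi87}. A \emph{definable family} is always defined without parameters. For $m\in\Z^n$ put $x^m=\prod x_i^{m_i}$.

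\begin{definition}\label{D:adm}
A global type $p(x_1,\dots,x_n)$ of $T_0$ is \emph{free} if it contains no equation $x^m=c$ with $m\neq0$.
\begin{itemize}
\item $G$ has the \emph{DMP} if every global type is the generic type of a member of a definable family of sets of Morley degree $1$.
\item $G$ is \emph{admissible} if every free global type is the generic type of a member of a definable family of sets of degree $1$, all of whose generic types are free.
\end{itemize}
\end{definition}

Since rank is definable, the families may be taken of constant rank, and the first condition is equivalent to the usual DMP. Admissibility implies the DMP, because after a change of coordinates in $\mathrm{GL}_n(\Z)$ every global type is a free type together with a constant tuple.

Until Section~\ref{SS:sections} we assume that $G$ is admissible. We fix an integer $d>g$ and a divisible subgroup $\Gamma_0\leq(\Qa)^*$ of finite rank whose torsion is isomorphic to that of $G$. We embed $\Gamma_0$ in a saturated model of $T_0$ and name its elements. We also arrange that $T_0$ eliminates quantifiers and that the group operations are its only function symbols.

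All fields have characteristic $0$ until Section~\ref{SS:sections}, and varieties are closed subvarieties of some $\Gm^n$. A \emph{torus} is a connected algebraic subgroup $T\leq\Gm^n$. We fix a surjective monomial map $\pi_T\colon\Gm^n\to\Gm^{n-\dim T}$ with kernel $T$; the same monomials define a map on $G^n$. For irreducible $W$, the \emph{minimal torus} is the least $T$ with a coset containing $W$, and $\cd(W)=\dim T-\dim W$. We call $W$ \emph{free} if $T=\Gm^n$, and \emph{Kummer generic} if its preimage $\sqrt[\ell]{W}$ under the $\ell$-th power map is irreducible for all $\ell\geq 1$. Kummer generic varieties are free.

\begin{fact}[Weak CIT, {\cite{Zil02}, \cite[Corollaire 3.7]{Poi01}}]\label{F:cit}
For each definable family of varieties in $\Gm^n$ there is a finite set $\mathcal T$ of tori with the following property. Every irreducible subvariety $W$ of a member $V$ lies in an irreducible $W'\subseteq V$ such that $\cd(W')\leq\cd(W)$ and the minimal torus of $W'$ belongs to $\mathcal T$.
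\end{fact}

\begin{fact}[\cite{Zil06}, \cite{Hil12}]\label{F:kummer}
\begin{enumerate}
\item If $V$ is free, then for some $\ell$ all irreducible components of $\sqrt[\ell]{V}$ are Kummer generic.
\item In a definable family of varieties, Kummer genericity is a definable condition on the parameter.
\end{enumerate}
\end{fact}

\begin{fact}[\cite{Lau}, \cite{ESS}]\label{F:ml}
\begin{enumerate}
\item An irreducible variety in which a subgroup of $\Gm^n$ of finite rank has dense intersection is a coset of a torus.
\item Given a definable family of varieties and $r$, there is a bound, valid for all members $V$ and all subgroups $\Gamma\leq\Gm^n$ of rank at most $r$, on the number of points of $V\cap\Gamma$ that lie on no positive-dimensional coset contained in $V$.
\end{enumerate}
\end{fact}

For convenience we derive (2) from \cite[Theorem 1.1]{ESS}. That theorem bounds, in terms of $s$ and $r$ only, the number of solutions of $c_1y_1+\dots+c_sy_s=1$ without vanishing subsums in a group of rank $r$. Given $x\in V\cap\Gamma$, split each equation of $V$ into minimal vanishing subsums. There are boundedly many splittings, and for each of them boundedly many possible values of the ratios of monomials within the subsums. Fixing these values defines a coset, contained in $V$, of an algebraic group from a fixed finite list. For the points under consideration this group is finite.

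\begin{definition}
A \emph{pair} $A=(\Gamma_A,K_A)$ consists of an algebraically closed field $K_A\supseteq\Qa$ and a divisible group $\Gamma_0\leq\Gamma_A\leq K_A^*$, which is also given as an $\Lz$-substructure of a model of $T_0$, with the same multiplication. The pair is \emph{full} if $\Gamma_A\models T_0$.
\end{definition}

Pairs are two-sorted structures, and tuples in the sort $\Gamma$ are called \emph{green}. We write $a\in\Gamma_A$ for tuples as well as elements. The least pair is $O=(\Gamma_0,\Qa)$. The subpair generated by $B$ and a tuple $u$ is denoted by $B\gen u$. For $B\subseteq A$ the quotient $\Gamma_A/\Gamma_B$ is a $\Q$-vector space, whose dimension is $\ldim(A/B)$. We write $\rk(A/B)=\rk(\Gamma_A/\Gamma_B)$ and $\td(A/B)=\td(K_A/K_B)$. If $A$ is finitely generated over $B$, put
\[
\delta(A/B)=\rk(A/B)+d\cdot\td(A/B)-d\cdot\ldim(A/B).
\]
We abbreviate $\delta(B\gen u/B)$ to $\delta(u/B)$, and likewise for the other functions. For green $a$ put $\cd(a/B)=\ldim(a/B)-\td(a/B)\geq0$, so that
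\[
\delta(a/B)=\rk(a/B)-d\cdot\cd(a/B).
\]
All these functions are additive in towers, and one generator contributes at most $d$ to $\delta$. Clearly
\begin{equation}\label{E:sub}
\delta(a/C)\leq\delta(a/B)\quad\text{if $B\subseteq C$ and $\ldim(a/C)=\ldim(a/B)$.}
\end{equation}

We call $B$ \emph{self-sufficient} in $A$, written $B\leq A$, if $\delta(a/B)\geq0$ for all $a\in\Gamma_A$. As usual, \eqref{E:sub} implies that $\leq$ is transitive and that the intersection of two self-sufficient subpairs is self-sufficient. If $B\leq A$ and $B\subseteq C\subseteq A$ with $\delta(C/B)=0$, then $C\leq A$. Let $\K$ be the class of pairs $A$ with $O\leq A$.

We call $B$ \emph{closed} in $A$ if $\Gamma_A\cap K_B=\Gamma_B$. In that case $\cd(a/B)$ equals $\cd(W)$, where $W$ is the locus of $a$ over $K_B$. For $A$ finitely generated over $B$, the pair $B'=(\Gamma_A\cap K_B,K_B)$ is closed in $A$, and
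\begin{equation}\label{E:closed}
\delta(B'/B)\leq(g-d)\ldim(B'/B)<0\quad\text{unless } B'=B.
\end{equation}
In particular, self-sufficient subpairs are closed.

An extension $B\subseteq A$ is \emph{loose} if $\cd(a/B)=0$ for all $a\in\Gamma_A$. Loose extensions are self-sufficient. Given a field containing $K_B$ and a model of $T_0$ containing $\Gamma_B$, there is a full loose extension of $B$ containing both: send a basis of a complement of $\Gamma_B$ in the model to new independent transcendentals, with compatible roots.

A green tuple $a$ is \emph{independent from $M$ over $B\subseteq M$} if $\rk(a/M)=\rk(a/B)$ and $\td(a/M)=\td(a/B)$. Suppose that in addition $a$ is linearly independent over $\Gamma_M$, and put $A=B\gen a$ and $N=M\gen a$. Then $\Gamma_N=\Gamma_M\Gamma_A$ and $\Gamma_M\cap\Gamma_A=\Gamma_B$, so
\begin{equation}\label{E:free}
\delta(a'/M)=\delta(a'/B)\ \text{ for } a'\in\Gamma_A,\qquad
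\delta(m/A)=\delta(m/B)\ \text{ for } m\in\Gamma_M.
\end{equation}
Hence $B\leq A$ if and only if $M\leq N$, and $B\leq M$ if and only if $A\leq N$.

\begin{lemma}\label{L:generic}
Let $V\subseteq\Gm^n$ be a Kummer generic variety over $K_B$.
\begin{enumerate}
\item For each free global $n$-type $p$ there is a pair $B\gen a$ in which $a$ is generic in $V$ over $K_B$ and realises $p|\Gamma_B$. The pair $B$ is closed in $B\gen a$.
\item Let $a,a'$ be green tuples, both generic in $V$ over $K_B$, with the same $\Lz$-type over $\Gamma_B$. Then there is an $\Lz$-elementary bijection $\Gamma_{B\gen a}\to\Gamma_{B\gen{a'}}$ over $\Gamma_B$ sending $a$ to $a'$, and each such map extends to an isomorphism $B\gen a\cong B\gen{a'}$ over $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In the field and in the model of $T_0$, adjoining a compatible system of roots of $a$ to $\Gamma_B$ gives $\Gamma_B\times\Q^n$. Identify the two copies. Closedness holds since $V$ is free.

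(2) A map $\sigma$ as stated exists because roots are $\Lz$-algebraic. If $f$ is a green coordinatewise $\ell$-th root of $a$, then $f$ and $\sigma f$ are both generic in the irreducible variety $\sqrt[\ell]{V}$ over $K_B$. Each finite subset of $\Gamma_{B\gen a}$ lies in the group generated by $\Gamma_B$ and some such $f$. So $\sigma$ preserves field types over $K_B$.
\end{proof}

In the next two results, a star denotes an ultraproduct, and limits are taken along the ultrafilter.

\begin{lemma}\label{L:semi}
Let $B_i$ be closed in $A_i$, and let $a=(a_i)$ be a green tuple of $A^*$. Then
\[
\rk(a/B^*)\geq\lim\rk(a_i/B_i),\qquad \td(a/B^*)\geq\lim\td(a_i/B_i),
\]
and $\cd(a/B^*)\leq\lim\cd(a_i/B_i)$. Consequently $\delta(a/B^*)\geq\lim\delta(a_i/B_i)$.
\end{lemma}

\begin{proof}
The first two inequalities follow from definability of rank and dimension. For the third, passing to a subtuple, we may assume that $a$ is a linearly independent $n$-tuple over $\Gamma_{B^*}$. Its locus $V$ over $K_{B^*}$ is the ultraproduct of members $V_i$ of a definable family, with $a_i\in V_i$ and $\dim V_i=\dim V$. Let $W_i\subseteq V_i$ be the locus of $a_i$ over $K_{B_i}$, and take $W_i'$ as in Fact~\ref{F:cit}. Its minimal torus is one fixed $T$ for almost all $i$. Then $\pi_T(a_i)$ lies in $K_{B_i}$, hence in $\Gamma_{B_i}$. So $\pi_T(a)\in\Gamma_{B^*}$, which forces $T=\Gm^n$. Thus $\cd(W_i)\geq n-\dim W_i'\geq n-\dim V=\cd(a/B^*)$.
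\end{proof}

\begin{prop}\label{P:ultra}
If $B_i\leq A_i$ for all $i$, then $B^*\leq A^*$. The class $\K$ is closed under ultraproducts.
\end{prop}

\begin{proof}
The first assertion follows from Lemma~\ref{L:semi}. For the second it remains to see that $O\leq O^*$. Let $a\in\Gamma_{O^*}$ be a linearly independent $n$-tuple over $\Gamma_0$, with locus $V$ over $\Qa$. The Zariski closure of $V\cap\Gamma_0^n$ contains $a$, so it is $V$. By Fact~\ref{F:ml}(1), $V$ is a translate of a torus by a point of $\Gamma_0^n$. Linear independence gives $V=\Gm^n$. So $O^*$ is loose over $O$.
\end{proof}

A finitely generated proper extension $B\leq A$ is \emph{minimal} if no pair strictly between $B$ and $A$ is self-sufficient in $A$. Every finitely generated self-sufficient extension is a finite tower of minimal ones.

\begin{lemma}\label{L:minimal}
A minimal extension $B\leq A$ is of one of three kinds.
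\begin{enumerate}
\item \emph{White}: $\Gamma_A=\Gamma_B$ and $\td(A/B)=1$.
\item \emph{Algebraic}: $A=B\gen a$ for a green element $a\notin K_B$ that is $\Lz$-algebraic over $\Gamma_B$.
\item \emph{Green}: $A=B\gen a$ for a green tuple $a$ whose locus over $K_B$ is Kummer generic and whose strong $\Lz$-type over $\Gamma_B$ has a free global nonforking extension.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Gamma_A=\Gamma_B$, every intermediate pair is self-sufficient in $A$, and (1) holds. If some element $a\in\Gamma_A\setminus\Gamma_B$ is $\Lz$-algebraic over $\Gamma_B$, then $a\notin K_B$ and $\delta(a/B)=0$, so (2) holds. Otherwise take a basis $a$ of $\Gamma_A$ over $\Gamma_B$. Then $B\gen a\leq A$, so $A=B\gen a$. The strong type of $a$ is free by the case assumption, and its locus is free as $B$ is closed. By Fact~\ref{F:kummer}(1) we may replace $a$ by a green root with Kummer generic locus.
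\end{proof}

A green minimal extension with $\delta(A/B)=0$ is called \emph{prealgebraic}. If $B\leq A$ is white or green and $B\leq M$, the \emph{free amalgam} $N$ is obtained by adjoining the generators of $A$ to $M$ independently over $B$. In the green case this is possible by Lemma~\ref{L:generic}. In both cases \eqref{E:free} holds, so $M\leq N$ and $A\leq N$.

\section{Codes}\label{S:codes}

Consider integers $n>k\geq1$, a definable family $\mathcal Y$ of constructible subsets of $\Gm^n$, and an $\Lz$-definable family $\mathcal X$ of subsets of $G^n$. An \emph{instance} is $\phi=(Y,X)$ with $Y\in\mathcal Y$ and $X\in\mathcal X$. A \emph{solution} of $\phi$ is a green tuple lying in both sets. For green $m$ put $m\phi=(mY,mX)$.

The instance is \emph{based on} $B$ if $Y$ is defined over $K_B$ and $X$ over the algebraic closure of $\Gamma_B$ in $T_0^{\mathrm{eq}}$. If $B$ is full, its parameters can then be chosen in $B$. For $\phi$ based on $B$, a solution $e$ is \emph{generic over $B$} if $\td(e/B)=n-k$ and $\rk(e/B)=dk$.

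\begin{definition}\label{D:code}
These data form a \emph{code} if the following hold for all instances $\phi=(Y,X)$.
\begin{enumerate}[(a)]
\item The Zariski closure $V$ of $Y$ is Kummer generic of dimension $n-k$. No point of $Y$ lies on a positive-dimensional coset contained in $V$.
\item $X$ has rank $dk$, degree $1$ and free generic type.
\item Both families are closed under translation. In each family, members with the same generic type are equal.
\item If $\phi$ is based on $B$ and $e$ is a solution in an extension of $B$, then $e\in\Gamma_B$, or $e$ is generic over $B$, or $\delta(e/B)<0$.
\end{enumerate}
\end{definition}

A generic solution $e$ satisfies $\ldim(e/B)=n$, $\cd(e/B)=k$ and $\delta(e/B)=0$. We shall use three further consequences of the definition.

\begin{enumerate}[(C1)]
\item Let $\phi$ be based on $C'\supseteq C$. If some solution is generic over $C'$ and independent from $C'$ over $C$, then $\phi$ is based on $C$. Indeed, by (c), $Y$ and $X$ are defined over the canonical bases of their generic types.
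\item If $\phi$ and $m\phi$ are both based on $C$, then $m\in K_C$. Indeed, $V$ has finite stabiliser by (a), so $\{y\mid yV=mV\}$ is a finite set defined over $K_C$.
\item If $\phi$ is based on $C\leq N$, then every solution $e\in\Gamma_N$ outside $\Gamma_C$ is generic over $C$, and $C\gen e\leq N$. This follows from (d). By Lemma~\ref{L:generic}(2), any two generic solutions over a pair on which $\phi$ is based generate isomorphic extensions of it.
\end{enumerate}

\begin{lemma}\label{L:exist}
Let $B\leq B\gen a$ be prealgebraic, with $a$ as in Lemma~\ref{L:minimal}(3). Then $a$ is a generic solution over $B$ of an instance, based on $B$, of some code.
\end{lemma}

\begin{proof}
Let $n$ be the length of $a$ and $k=\cd(a/B)$. Since $dk=\rk(a/B)$ is positive and at most $gn$, we have $n>k\geq1$. By Fact~\ref{F:kummer}(2), the locus of $a$ belongs to a definable family $\mathcal V$ of Kummer generic varieties of dimension $n-k$, which we take closed under translation. Let $\mathcal T$ be given by Fact~\ref{F:cit}, and let $\mathcal T'$ consist of its proper nontrivial members. For $T\in\mathcal T'$ put $B_T=B\gen{\pi_T(a)}$, $r_T=\rk(a/B_T)$ and $v_T=\td(a/B_T)$. By minimality $\delta(B_T/B)>0$, so $\delta(a/B_T)<0$, that is,
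\begin{equation}\label{E:fibre}
r_T+dv_T<d\dim T.
\end{equation}

By admissibility, the strong type of $a$ is the generic type of a member of a definable family $(X_c)$ of sets satisfying (b). Adding a translation parameter, we make $G^n$ act definably on the parameters, compatibly with translation of the sets. We normalise this family in the usual way (cf.\ \cite{Hru92}). Let $[c]$ be the definable set of those $c'$ for which $X_{c'}$ and $X_c$ have the same generic type $p$, and put
\[
\bar X_c=\bigl\{x\bigm|\rk\{c'\in[c]\mid x\in X_{c'}\}=\rk[c]\bigr\}.
\]
If $x\models p|c$ and $c'\in[c]$ has maximal rank over $cx$, then $x\models p|cc'$. So $x\in\bar X_c$. Conversely, if $x\in\bar X_c$, there is $c'\in[c]$ independent from $x$ over $c$ with $x\in X_{c'}$. So $\rk(x/c)\leq dk$, with equality only if $x\models p|c$. Thus $\bar X_c$ satisfies (b), has generic type $p$, and depends only on $p$. The construction commutes with translation.

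For $V\in\mathcal V$ and $\bar X=\bar X_c$ put
\begin{align*}
V^\circ&=\{x\in V\mid\dim(V\cap xT)\leq v_T\text{ for all }T\in\mathcal T'\},\\
\bar X^\circ&=\bigl\{x\in\bar X\bigm|\rk\{y\in\bar X\mid\pi_T(y)=\pi_T(x)\}\leq r_T\text{ for all }T\in\mathcal T'\bigr\}.
\end{align*}
Let $\mathcal Y$ consist of the $V^\circ$ of dimension $n-k$, and $\mathcal X$ of the $\bar X^\circ$ of rank $dk$. Then (b) and (c) hold. By additivity, the fibres through $a$ of the members corresponding to $a$ have dimension $v_T$ and rank $r_T$. So these members give an instance, based on $B$, with generic solution $a$.

For (a), suppose that $x\in V^\circ$ lies on a positive-dimensional coset in $V$. Fact~\ref{F:cit} gives $xT\subseteq V$ for some nontrivial $T\in\mathcal T$, and $T$ is proper as $k\geq1$. Then $v_T\geq\dim T$, contradicting \eqref{E:fibre}.

For (d), let $(V^\circ,\bar X^\circ)$ be based on $C$ and let $e$ be a solution. Assume first that $C$ is closed in $C\gen e$. Apply Fact~\ref{F:cit} to the locus of $e$ over $K_C$, obtaining $W'\subseteq V\cap eT$ with minimal torus $T\in\mathcal T$. Then $\pi_T(e)\in\Gamma_C$ and
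\[
\delta(e/C)\leq\rk(e/C)-d(\dim T-\dim W').
\]
If $T$ is trivial, then $e\in\Gamma_C$. If $T\in\mathcal T'$, then $\rk(e/C)\leq r_T$ and $\dim W'\leq v_T$, so $\delta(e/C)<0$ by \eqref{E:fibre}. If $T=\Gm^n$, then $\cd(e/C)\geq k$ and $\rk(e/C)\leq dk$. So $\delta(e/C)<0$ unless both are equalities. In that event $\ldim(e/C)=n$ by (b), and $e$ is generic.

If $C$ is not closed in $C\gen e$, take $C'$ as in \eqref{E:closed}. By the closed case, $\delta(e/C)=\delta(e/C')+\delta(C'/C)<0$.
\end{proof}

\subsection{Counting solutions}

Enumerate \emph{all} codes as $\alpha_1,\alpha_2,\dots$. Let $n_r$ be the length of the solutions of $\alpha_r$, and $t_r$ the total number of its parameters. A pair has \emph{size at most $j$} if it is generated over $O$ by $j$ elements. For an instance based on $E$, a \emph{Morley sequence over $E$} is a sequence of solutions $e_l$, each generic over $E\gen{e_{<l}}$.

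\begin{lemma}\label{L:drop}
Let $C\leq N$, and let $E\subseteq N$ be generated over $C$ by $j$ elements.
\begin{enumerate}
\item Let $f_1,\dots,f_h\in\Gamma_N$ be solutions of an instance based on $E$, with $f_l\notin\Gamma_{E\gen{f_{<l}}}$ for all $l$. After deleting at most $dj$ terms, they form a Morley sequence over $E$.
\item Among any green tuples $x_1,\dots,x_{dj+1}$ of $N$, some $x_l$ is independent from $E\gen{x_{<l}}$ over $C\gen{x_{<l}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $0\leq\delta(E\gen{f_1,\dots,f_h}/C)\leq dj+\sum_l\delta(f_l/E\gen{f_{<l}})$. By (d), each summand is negative unless $f_l$ is generic over $E\gen{f_{<l}}$, in which case it is $0$.

(2) The sum of the rank and the transcendence degree of $E$ over $C\gen{x_{\leq l}}$ is non-increasing in $l$ and starts at no more than $(g+1)j\leq dj$. So at some step neither drops. Now use symmetry of independence.
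\end{proof}

\begin{lemma}\label{L:auto}
For all $r,j$ there is a number $\Lambda_r(j)$ with the following property. Let $N\in\K$, let $E\subseteq N$ have size at most $j$, and let $\phi$ be an instance of $\alpha_r$ based on $E$. Then any set of more than $\Lambda_r(j)$ solutions of $\phi$ in $N$ contains a Morley sequence of length $j$ over $E$.
\end{lemma}

\begin{proof}
For $l\leq(d+1)j$ and any solutions $f_{<l}$, the rank of the group $\Gamma_{E\gen{f_{<l}}}$ is bounded in terms of $r$ and $j$. By (a) and Fact~\ref{F:ml}(2), so is the number of solutions with coordinates in this group. Let $\Lambda_r(j)$ be that bound. We can then choose $(d+1)j$ solutions as in Lemma~\ref{L:drop}(1), with $C=O$.
\end{proof}

Put
\[
h_r=2dt_r+r+1,\qquad j_r=d(t_r+n_rh_r)+1,\qquad \mu(r)=\Lambda_r(j_r).
\]
Let $\Km$ be the class of those $N\in\K$ in which, for every $r$, no instance of $\alpha_r$ has more than $\mu(r)$ solutions. Here the parameters may come from any algebraically closed field containing $K_N$ and any model of $T_0$ containing $\Gamma_N$. We can always put them in a loose extension of $N$.

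By quantifier elimination in both theories, these bounds are universal sentences. Hence $\Km$ is closed under subpairs, unions of self-sufficient chains, and ultraproducts. Lemma~\ref{L:auto} shows that $O\in\Km$, since no tuple from $\Gamma_0$ is a generic solution.

The next lemma takes the place of \cite[Lemma 7.3]{BHMW}.

\begin{lemma}\label{L:count}
Let $M\leq N$ with $M\in\Km$, and suppose that some instance of $\alpha_r$ has more than $\mu(r)$ solutions in $N$. Then there are such an instance $\phi$ and a tuple $x\in\Gamma_N$ such that $\phi$ is based on $M'=M\gen x$ and has a solution in $N$ that is generic over $M'$. If $\ldim(N/M)\leq r$, we may take $M'=M$.
\end{lemma}

\begin{proof}
Let $\phi$ be the given instance, and work in a loose extension of $N$ containing its parameters $b$. Choose solutions $f_l\in\Gamma_N$ with $f_l\notin\Gamma_{M\gen{b,f_{<l}}}$ for as long as possible.

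Suppose that we find $h_r$ of them. By Lemma~\ref{L:drop}(1) they contain a Morley sequence $(e_l)$ over $M\gen b$ of length $dt_r+r+1$. In particular $\ldim(N/M)>r$. By Lemma~\ref{L:drop}(2), some $e_l$ is independent from $M\gen{b,e_{<l}}$ over $M'=M\gen{e_{<l}}$. By (C1), $\phi$ is based on $M'$, and $e_l$ is generic over $M'$.

Otherwise the process stops with a shorter sequence $f$. The pair $E=O\gen{b,f}$ has size at most $t_r+n_rh_r$, and all solutions in $N$ lie in $\Gamma_M\Gamma_E$. By Lemma~\ref{L:auto} they contain a Morley sequence $(e_l)$ over $E$ of length $j_r$. Write $e_l=m_lc_l$ with $m_l\in\Gamma_M$ and $c_l\in\Gamma_E$. Then $m_l$ is a generic solution of $c_l^{-1}\phi$ over $E\gen{e_{<l}}=E\gen{m_{<l}}$. By Lemma~\ref{L:drop}(2) with $C=O$, and (C1), some $c_l^{-1}\phi$ is based on $O\gen{m_{<l}}\subseteq M$. Hence $e_l^{-1}\phi$ is based on $M$. It has more than $\mu(r)$ solutions in $N$, so one of them is outside $\Gamma_M$. That one is generic over $M$ by (C3).
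\end{proof}

\begin{corollary}\label{C:loose}
A loose extension of a pair in $\Km$ is in $\Km$.
\end{corollary}

\begin{proof}
Otherwise Lemma~\ref{L:count} gives green tuples $x,e$ with $\cd(e/M\gen x)\geq1$, whence $\cd(xe/M)\geq1$.
\end{proof}

\section{Main results and proofs}\label{S:main}

\subsection{The collapse}

\begin{prop}\label{P:amalg}
Let $M\in\Km$ be full, let $B\leq M$, and let $B\leq A$ be a minimal extension with $A\in\Km$. Then either $A$ embeds over $B$ onto a self-sufficient subpair of $M$, or $A$ is white or green over $B$ and the free amalgam $N$ lies in $\Km$.
\end{prop}

\begin{proof}
The white case follows from Corollary~\ref{C:loose}. In the algebraic case, the $\Lz$-type of the generator is realised by some $a'\in\Gamma_M\setminus\Gamma_B$. Then $a'\notin K_B$ and $\delta(a'/B)=0$, so $A\cong B\gen{a'}\leq M$ by Lemma~\ref{L:generic}(2).

Suppose that $A$ is green over $B$ and $N\notin\Km$. Take $\phi$, $M'=M\gen x$ and a generic solution $e$ from Lemma~\ref{L:count}. As $\Gamma_N=\Gamma_M\Gamma_A$, we may assume $x\in\Gamma_A$. Translating $\phi$ by a tuple from $\Gamma_M$, we may also assume $e\in\Gamma_A$. Then $e$ is independent from $M'$ over $B\gen x$, so $\phi$ is based on $A$ by (C1).

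Since $A\in\Km$, some solution in $N$ lies outside $\Gamma_A$, and it is generic over $A$ by (C3). Translating $\phi$ by a tuple from $\Gamma_A$, we may assume that this solution is in $\Gamma_M$. It is then independent from $A$ over $B$. So $\phi$ is now based on $B$.

We claim that every solution in $N$ lies in $\Gamma_M$ or in $\Gamma_A$. Let $ma$ be a solution outside $\Gamma_M$, with $m\in\Gamma_M$ and $a\in\Gamma_A$. By (C3), $a$ is a generic solution of $m^{-1}\phi$ over $M$. So $m^{-1}\phi$ is based on $B$ by (C1), and $m\in K_B$ by (C2). As $B$ is closed in $M$, we get $m\in\Gamma_B$, proving the claim.

Neither $M$ nor $A$ contains all the solutions in $N$. Hence there are solutions $e\in\Gamma_A$ and $e'\in\Gamma_M$, both outside $\Gamma_B$. By (C3) and minimality, $A=B\gen e\cong B\gen{e'}\leq M$.
\end{proof}

Call a full pair $M\in\Km$ \emph{rich} if, whenever $B\leq M$ and $B\leq A\in\Km$ are finitely generated, $A$ embeds over $B$ onto a self-sufficient subpair of $M$. It is enough to check minimal extensions. By Proposition~\ref{P:amalg} and Corollary~\ref{C:loose}, each such requirement can be met in a full self-sufficient extension belonging to $\Km$. A union of chains starting from $O$ therefore gives a rich pair.

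The following is proved in Section~\ref{SS:transfer}.

\begin{prop}\label{P:transfer}
Every ultrapower of a rich pair is rich.
\end{prop}

\subsection{Bad fields with prescribed green group}

\begin{theorem}\label{T:main}
Let $G$ be an infinite admissible divisible abelian group of finite Morley rank $g$, in a countable language $\Lz$. Let $\Gamma_0\leq(\Qa)^*$ be divisible of finite rank, with torsion isomorphic to that of $G$, and let $d>g$. Then there are an algebraically closed field $K$ of characteristic $0$, a subgroup $\Gamma\leq K^*$ and an $\Lz$-structure on the group $\Gamma$ such that:
\begin{enumerate}
\item $\Gamma$ is an elementary extension of $G$;
\item the combined structure has finite Morley rank, and $\MR(K)=d$;
\item every $\Lz$-definable subset of $\Gamma^n$ keeps its Morley rank and degree;
\item $\Gamma\cap\Qa=\Gamma_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
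By Proposition~\ref{P:transfer} there is an $\aleph_1$-saturated rich pair $M$. Name the elements of $\Qa$, and let $\acl$ and $\MR$ refer to the theory of $M$. Property (4) holds since $O$ is closed in $M$. We prove (2) and (3) for $M$; then a sufficiently saturated elementary extension also satisfies (1).

\emph{Closure and dimension.} Every finite set $Z$ lies in a least self-sufficient subpair $\cl(Z)$. It is finitely generated, and $\Delta(Z):=\delta(\cl(Z)/O)$ is the least value of $\delta(A/O)$ for finitely generated $A\supseteq Z$. Put $\Delta(u/Z)=\Delta(uZ)-\Delta(Z)$. Below, $B$ denotes a finitely generated self-sufficient subpair. We have $\Delta(u/B)\leq\delta(u/B)$, with equality exactly when $B\gen u\leq M$. By richness, isomorphisms between such subpairs form a back-and-forth system, so they are elementary.

Let $w$ generate $\cl(Z)$, and let $w'$ have the same type over $Z$. Then $O\gen{w'}$ contains $Z$ and has predimension $\Delta(Z)$, so it contains $\cl(Z)$. The two pairs have the same linear dimension and transcendence degree, so they are equal. As $\cl(Z)$ is countable, saturation gives $\cl(Z)\subseteq\acl(Z)$.

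If $\Delta(u/B)=0$, then $\cl(Bu)$ is a tower of algebraic and prealgebraic extensions of $B$. By Lemma~\ref{L:exist} and the bounds defining $\Km$, each step is algebraic in the sense of $M$. So $u\in\acl(B)$.

\emph{Sets definable in $G$.} Let $X$ be $\Lz$-definable over $\Gamma_B$ and let $a\in X$. Then
\begin{equation}\label{E:X}
\Delta(a/B)\leq\rk(a/B)-d\cdot\cd(a/B)\leq\rk X.
\end{equation}
Equality holds throughout exactly when $\rk(a/B)=\rk X$ and $B\gen a$ is loose over $B$ and self-sufficient in $M$. Every $\Lz$-type over $\Gamma_B$ has a realisation with the last two properties, by Corollary~\ref{C:loose} and richness. The complete type of such a realisation is unique, by Lemma~\ref{L:generic}(2) with $V=\Gm^n$.

Choose an $\Lz$-definable strongly minimal subset $S$ of $\Gamma_M$, and from now on let all parameter sets contain its parameters. Over each $B$, an element of $S$ is either algebraic or realises the unique type with $\Delta=1$. That type is not algebraic, as it has realisations outside every larger $B$. So $S$ is strongly minimal in $M$. By additivity, $\MR(s/Z)=\Delta(s/Z)$ for all tuples $s$ from $S$.

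\emph{The field.} Let $s=(s_1,\dots,s_d)$ be independent generic elements of $S$ over $B$. Then $B\gen s$ is loose over $B$ and self-sufficient in $M$. Put $u=s_1+\dots+s_d$. We claim that $B\gen u\leq B\gen s$. Let $a\in\Gamma_{B\gen s}$. If $\ldim(a/B)=d$, then $\delta(a/B\gen u)=d-d=0$. Otherwise there is $0\neq\lambda\in\Z^d$ such that the $K_B$-derivation $\sum\lambda_is_i\,\partial/\partial s_i$ kills $a$. It does not kill $u$, so $u$ is transcendental over $K_B(a)$, and $\delta(a/B\gen u)=\rk(a/B)\geq0$. This proves the claim. Thus $B\gen u\leq M$ and $\Delta(u/B)=d$.

For $v\in K_B$ we have $B\gen{u+v}=B\gen u$, so $u+v$ has the same type as $u$ over $B$. Hence it too is a sum of $d$ elements of $S$. Since $B$ was arbitrary, every field element is a difference of two such sums. So the theory is almost strongly minimal, and its Morley rank is finite and additive.

Given any tuple $w$, choose $s$ from $S$ such that the coordinates of $w$ are sums and differences of coordinates of $s$. Then
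\[
\MR(w/B)=\MR(s/B)-\MR(s/Bw)=\Delta(s/B)-\Delta(s/Bw)=\Delta(w/B).
\]
One field element has $\Delta\leq d$, and $u$ attains this value, giving (2). The discussion of \eqref{E:X} shows that over every $B$ the types of rank $\rk X$ in $X$ correspond bijectively to the $\Lz$-types of that rank, and that none has larger rank. This gives (3).
\end{proof}

\subsection{Admissible groups and sections}\label{SS:sections}

In the next two lemmas $G$ is as at the beginning of Section~\ref{S:class}, but is not assumed to be admissible.

\begin{lemma}\label{L:rigid}
If $G$ has the DMP and every connected definable subgroup of every $G^n$ is definable over $\acl^{\mathrm{eq}}(\emptyset)$, then $G$ is admissible.
\end{lemma}

\begin{proof}
Let $p$ be a free global type, and let $p^{(l)}$ be the type of a product of $l$ independent realisations. Choose $l$ with $\rk p^{(l+1)}=\rk p^{(l)}$. Then translation by any realisation of $p$ takes $p^{(l)}$ to $p^{(l+1)}$. So $p$, and hence $p^{(l)}$, lies in a coset of the stabiliser $H$ of $p^{(l)}$. It follows that $H$ is connected and that $p^{(l)}$ is generic in its coset.

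Take a family for $p$ given by the DMP. Keep those members whose generic type $q$ satisfies the following, for one of the finitely many conjugates $H'$ of $H$: the type $q$ lies in a coset of $H'$, and $\rk q^{(l)}=\rk H'$. By definability of rank this is a definable condition. If $x\mapsto x^m$ is constant on such a $q$, then it is constant on $q^{(l)}$. It is therefore trivial on $H'$, hence on $H$, and so constant on $p$. Thus $m=0$.
\end{proof}

\begin{lemma}\label{L:cover}
If $G$ has the DMP, there is an admissible divisible abelian group $\tilde G$ of rank $g+1$, with the same torsion, and a strongly minimal subgroup $Q$ such that $\tilde G/Q$ with its induced structure is $G$.
\end{lemma}

\begin{proof}
Let $Q$ be a nonzero $\Q$-vector space, $\tilde G=G\times Q$, and $\rho\colon\tilde G\to G$ the projection. Give $\tilde G$ only its group law and the preimages under $\rho$ of the $\emptyset$-definable relations of $G$, including equality. As a reduct of the product structure, it has finite Morley rank.

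Work in a saturated model, and let $B,B'$ range over small divisible subgroups containing the torsion. The group isomorphisms $B\to B'$ that induce elementary maps $\rho B\to\rho B'$ form a back-and-forth system. To extend one to an element $a\notin B$, first extend the elementary map to the divisible hull of $\rho B$ and $\rho a$. Then send $a$ to any element outside $B'$ in the required fibre of $\rho$. The extension to roots is forced, since $\rho$ maps the $\ell$-th roots of an element bijectively onto those of its image.

Consequently the type of a tuple $a$ over $B$ is determined by the $\Lz$-type of $\rho a$ over $\rho B$ and the equations $a^m=b$, $b\in B$, that it satisfies. So the quotient has no new structure and the fibres of $\rho$ are strongly minimal. Additivity then gives
\[
\MR(a/B)=\rk(\rho a/\rho B)+\ldim(a/B).
\]
Thus, if $X\subseteq G^n$ has degree $1$, then $\rho^{-1}(X)$ has degree $1$, and its generic type is the unique free lift of the generic type of $X$. The preimages of the families given by the DMP show that $\tilde G$ is admissible.
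\end{proof}

\begin{theorem}\label{T:section}
Let $G$ be an infinite connected group of finite Morley rank $g$ with the DMP, in a countable language. The following are equivalent.
\begin{enumerate}
\item $G$ is divisible abelian with locally cyclic torsion.
\item Some elementary extension of $G$, with all its structure, is a definable section of the multiplicative group of a field of finite Morley rank.
\item For every $d\geq g+2$, (2) holds with a field of characteristic $0$ and rank $d$, and a section of rank $g$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1)$\Rightarrow$(3), apply Theorem~\ref{T:main} to $\tilde G$, with $\Gamma_0$ a group of roots of unity. The implication (3)$\Rightarrow$(2) is trivial.

Assume (2), with section $H/H_1$. Power maps have finite kernels, so the connected components of $H$ and $H_1$ are divisible. Hence for each $\ell$ the $\ell$-th powers have finite index in $G$, and $G$ is divisible by connectedness. If $x\in H$ has finite order modulo $H_1$, then $x^\ell=y^\ell$ for some $\ell\geq1$ and some $y$ in the connected component of $H_1$. So $xH_1$ contains a root of unity. The torsion of $G$ is therefore a quotient of a locally cyclic group.
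\end{proof}

\begin{corollary}\label{C:examples}
There are bad fields $K$ of characteristic $0$ with each of the following properties.
\begin{enumerate}
\item For any given $0<g<d$ and any divisible $\Gamma_0\leq(\Qa)^*$ of finite rank, $K$ has rank $d$ and has a connected green group $\Gamma$ of rank $g$ with $\Gamma\cap\Qa=\Gamma_0$.
\item $K$ has rank $2$, and its green group is the multiplicative group of a definable strongly minimal field of any given characteristic.
\item $K$ has rank $3$, and a definable section of $K^*$ is the additive group of an infinite definable field.
\item $K$ has rank $4$, and $K^*$ has infinitely many connected subgroups in one uniformly definable family.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) An infinite pure divisible group with the torsion of $\Gamma_0$ is strongly minimal, and its only free $n$-type is the generic one. So it is admissible. Apply Lemma~\ref{L:cover} $g-1$ times, and then Theorem~\ref{T:main}.

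For the rest, let $L$ be an algebraically closed field; it has the DMP \cite{Hru92}. We give the groups below their full induced structure. For (2), the connected definable subgroups of $(L^*)^n$ are tori, so Lemma~\ref{L:rigid} applies to $L^*$. For (3) and (4), take $L$ of characteristic $0$ and apply Theorem~\ref{T:section} to $(L,+)$ and $(L^2,+)$. The preimages of the lines through the origin in $L^2$ are divisible, hence connected.
\end{proof}

\begin{remark}\label{R:open}
The inequality $d>g$ in Theorem~\ref{T:main} is necessary for a proper subgroup, and so are the conditions on divisibility and torsion. We do not know whether admissibility can be dropped there, or the DMP in Theorem~\ref{T:section}. The basic non-admissible group is the additive group of a field of characteristic $0$, where the line $y=\lambda x$ is free exactly when $\lambda\notin\Q$. We obtain this group as a section, but not as a subgroup. If either field has positive characteristic, such a subgroup cannot exist; see \cite[Section 2]{FITW}.
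\end{remark}

\subsection{Proof that richness passes to ultrapowers}\label{SS:transfer}

We return to the setting of Sections~\ref{S:class} and~\ref{S:codes}. Lemma~\ref{L:semi} will play the part that the Weak CIT plays in the axiomatisation of existential closedness in \cite{BHMW,CH}.

\begin{proof}[Proof of Proposition~\ref{P:transfer}]
Let $M$ be rich and let $M^*$ be an ultrapower. It is full and lies in $\Km$. Let $B\leq M^*$ be finitely generated, and let $B\leq A\in\Km$ be minimal. By Proposition~\ref{P:amalg} we may assume that $A$ is white or green over $B$, and that the free amalgam $N$ of $A$ and $M^*$ lies in $\Km$. Statements about the index $i$ are meant for almost all $i$.

Choose finitely generated $C_i\leq M$ with $B\subseteq C^*$. If $A$ is white, Corollary~\ref{C:loose} and richness give white extensions $C_i\gen{u_i}\leq M$. Their ultraproduct is self-sufficient in $M^*$ and has green group $\Gamma_{C^*}$, and $u=(u_i)\notin K_{C^*}$. So $\delta(m/B\gen u)=\delta(m/B)\geq0$ for all its green tuples $m$. Thus $A\cong B\gen u\leq M^*$.

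Now let $A=B\gen a$ be green, with $a$ of length $n$ and Kummer generic locus $V$. Put $k=\cd(a/B)$ and $\varepsilon=\delta(a/B)$. By admissibility, the $\Lz$-type of $a$ over $\Gamma_{M^*}$ is the generic type of a member $X$ of a definable family of sets of constant rank and degree $1$ with free generic types. As $M^*$ is full, $X$ has parameters in $M^*$. By Fact~\ref{F:kummer}(2), $V$ and $X$ are ultraproducts of sets $V_i$ and $X_i$ over $M$, where $V_i$ is Kummer generic of dimension $n-k$ and $X_i$ is in the same family as $X$. Enlarge $C_i$ to contain their parameters. Let $N_i=M\gen{a_i}$, with $a_i$ generic in $V_i$ and $X_i$ over $M$, as in Lemma~\ref{L:generic}(1). Then $\cd(a_i/M)=k$ and $\delta(a_i/M)=\varepsilon$.

\smallskip\noindent\emph{Step 1: $N^*\in\Km$.}
By Lemma~\ref{L:semi}, $(a_i)$ is generic in $V$ and $X$ over $M^*$. By Lemma~\ref{L:generic}(2) we may identify it with $a$, so that $N\subseteq N^*$. Each green tuple of $N_i$ has $\cd\leq k$ over $M$. By Lemma~\ref{L:semi}, the same holds for $N^*$ over $M^*$. Since $\cd(a/M^*)=k$, additivity shows that $N^*$ is loose over $N$. Now apply Corollary~\ref{C:loose}.

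\smallskip\noindent\emph{Step 2: $M\leq N_i$.}
Let $M\subseteq D_i\subseteq N_i$ with $D_i$ closed in $N_i$. Choose $a'\in\Gamma_A$ spanning $\Gamma_{D^*}\cap\Gamma_N$ over $\Gamma_{M^*}$. Lemma~\ref{L:semi}, \eqref{E:sub} and \eqref{E:free} give
\[
\lim\delta(a_i/D_i)\leq\delta(a/D^*)\leq\delta(a/M^*\gen{a'})=\varepsilon-\delta(a'/B).
\]
Since $\delta(a_i/D_i)=\varepsilon-\delta(D_i/M)$, this says that
\begin{equation}\label{E:key}
\lim\delta(D_i/M)\geq\delta(a'/B)\geq0.
\end{equation}
If $M\leq N_i$ failed, we could choose $D_i$ with $\delta(D_i/M)<0$, and make it closed by \eqref{E:closed}. This contradicts \eqref{E:key}.

\smallskip\noindent\emph{Step 3: $N_i\in\Km$.}
Suppose instead that $N_i$ violates the bound for $\alpha_{r_i}$. By Step~1, $r_i\to\infty$. In particular $r_i\geq n$. So Lemma~\ref{L:count} gives an instance $\psi_i$ of $\alpha_{r_i}$, based on $M$, with more than $\mu(r_i)$ solutions in $N_i$, one of which, $e_i$, is generic over $M$.

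The pair $D_i=M\gen{e_i}$ has predimension $0$ over $M$, so it is self-sufficient and hence closed in $N_i$. Take $a'$ as in Step~2. Then $\delta(a'/B)=0$ by \eqref{E:key}, so $B\gen{a'}$ equals $B$ or $A$. In the first case $a$ is linearly independent over $\Gamma_{D^*}$, so $\cd(a/D^*)\geq k$. But $\cd(a_i/D_i)=k-\cd(e_i/M)<k$, contradicting Lemma~\ref{L:semi}. Hence $B\gen{a'}=A$. It follows that $A$ is prealgebraic over $B$ and that $N_i=M\gen{e_i}$.

By Lemma~\ref{L:exist}, $a$ is a solution of an instance over $M^*$ of some fixed code $\alpha_s$. So $a_i$ is a solution of an instance $\phi_i$ of $\alpha_s$ over $M$. We shall find more than $\mu(s)$ solutions of $\phi_i$ in $M$, a contradiction.

Choose an $n$-tuple $m_i\in\Gamma_M$ with $m_i^{-1}a_i\in\Gamma_{O\gen{e_i}}$. Let $E_i\subseteq M$ be generated by $m_i$ and the parameters of $\phi_i$ and $\psi_i$. The pair $E_i\gen{e_i}$ contains $a_i$ and has size at most $t_{r_i}+t_s+2n$. Since $j_r\geq t_r+r$ and $r_i\to\infty$, this size is at most $j_{r_i}$, and also $j_{r_i}>\mu(s)$. By Lemma~\ref{L:auto}, $\psi_i$ has in $N_i$ a Morley sequence $(f_l)$ over $E_i\gen{e_i}$ of length $j_{r_i}$.

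Each $f_l$ lies in $\Gamma_M$. Otherwise it is generic over $M$ by (C3). Write $f_l=mc$ with $m\in\Gamma_M$ and $c\in\Gamma_{O\gen{e_i}}$. Then $c$ is a generic solution of $m^{-1}\psi_i$ over $M$, and it is independent from $M$ over $E_i$ because $e_i$ is. By (C1) and (C2), $m\in K_{E_i}$. So $f_l\in K_{E_i\gen{e_i}}$, contradicting its genericity.

By (C3) there are isomorphisms $E_i\gen{e_i}\cong E_i\gen{f_l}\subseteq M$ over $E_i$. They take $a_i$ to solutions of $\phi_i$ outside $\Gamma_{E_i}$. These solutions are distinct, since the groups $\Gamma_{E_i\gen{f_l}}$ meet pairwise in $\Gamma_{E_i}$. This is the required contradiction.

\smallskip\noindent\emph{Step 4: the embedding.}
By Steps~2 and~3 and \eqref{E:free}, we have $C_i\leq C_i\gen{a_i}\in\Km$. Richness gives copies $C_i\gen{b_i}\leq M$ of these pairs over $C_i$, with $b_i$ the image of $a_i$. Let $F\leq M^*$ be their ultraproduct, and put $b=(b_i)$. Exactly as in Step~1, $b$ is generic in $V$ and $X$ over $C^*$, and $F$ is loose over $C^*\gen b$. In particular $b$ is linearly independent over $\Gamma_{C^*}$ and independent from $C^*$ over $B$. Hence Lemma~\ref{L:generic}(2) and \eqref{E:free} give
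\[
A\cong B\gen b\leq C^*\gen b\leq F\leq M^*.\qedhere
\]
\end{proof}

\end{document}
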